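# De Rham prismatic crystals by a change of uniformizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Min and Wang proved that $\mathbb B_{\rm dR}^+$-crystals on the (log-)prismatic site of $\mathcal O_K$ are equivalent to (log-)nearly de Rham Galois representations. We give a short proof. It treats both sites and all truncation levels at once, and it does not assume the Hodge–Tate case. The main step is a binomial series that transports Fontaine's theory from the uniformizer $t$ of $B_{\rm dR}^+$ to the uniformizer $[\pi^\flat]-\pi$.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p>0$. Fix a uniformizer $\pi$, with minimal polynomial $E(u)\in W(k)[u]$. Put $G=\mathrm{Gal}(\overline K/K)$ and $C=\widehat{\overline K}$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\overline K}$. Put $B_m=B_{\rm dR}^+/t^m$ and $B_\infty=B_{\rm dR}^+$. Let $\mathrm{Rep}(B_m)$ be the category of finite free $B_m$-modules with a continuous semilinear $G$-action.

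Let $\mathcal S_\emptyset$ and $\mathcal S_{\log}$ be the absolute prismatic and log-prismatic sites of $\mathcal O_K$, as in [GMW1]. Let $\mathcal S_*^{\rm perf}$ be their perfect subsites. Put $\mathbb B_m(A,I)=A[1/p]/I^m$ and $\mathbb B_\infty=\varprojlim\mathbb B_m$. A *crystal* on one of these sites $\mathcal S$ is a family of finite projective $\mathbb B_m(A)$-modules compatible with base change. Crystals form a category $\mathrm{Vect}(\mathcal S,\mathbb B_m)$.

Set
$$a_\emptyset=E'(\pi),\qquad a_{\log}=\pi E'(\pi),\qquad \Lambda_*=\mathbb Z+a_*^{-1}\mathfrak m .$$
Let $\mathrm{Rep}^*(B_m)$ consist of those $W$ for which the Sen weights of $W/tW$ lie in $\Lambda_*$. These are the *nearly de Rham* representations for $*=\emptyset$, and the *log-nearly de Rham* representations for $*=\log$.

**Theorem 1** (Gao–Min–Wang [GMW1]). *For $1\le m\le\infty$, evaluation at Fontaine's prism $A_{\inf}$ gives a commutative diagram of tensor functors*
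$$\begin{array}{ccccccc}
\mathrm{Vect}(\mathcal S_\emptyset,\mathbb B_m)&\hookrightarrow&\mathrm{Vect}(\mathcal S_{\log},\mathbb B_m)&\hookrightarrow&\mathrm{Vect}(\mathcal S^{\rm perf}_{\log},\mathbb B_m)&\xleftarrow{\sim}&\mathrm{Vect}(\mathcal S^{\rm perf}_\emptyset,\mathbb B_m)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathrm{Rep}^\emptyset(B_m)&\subset&\mathrm{Rep}^{\log}(B_m)&\subset&\mathrm{Rep}(B_m)&=&\mathrm{Rep}(B_m).
\end{array}$$
*The horizontal arrows are fully faithful. The vertical arrows are exact equivalences with exact quasi-inverses.*

We also reprove the two companion results of [GMW1]: the classification by log connections (Proposition 4) and the comparison of cohomology (Theorem 8).

### Previous proofs

The Hodge–Tate case $m=1$ is proved in [GMW2]. For $*=\emptyset$ it was proved independently in [AHLB], building on [BL]. I know of three proofs for general $m$.

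* The original proof [GMW1] assumes the case $m=1$. It solves a recurrence for stratifications, builds a Sen–Fontaine theory over the Kummer tower using locally analytic vectors in overconvergent period rings, and ends with an induction on extension groups. Liu [L1] independently obtained full faithfulness for $*=\emptyset$.
* Liu [L2] treats $*=\emptyset$, including perfect complexes. He uses thickenings of the Hodge–Tate stack and builds on [BL] and [AHLB].
* The paper [GMW3] proves a relative version, using a period ring and an infinite-dimensional Sen theory over the Kummer tower.

### What is new

The contribution of this paper is the proof. Put $\varpi=[\pi^\flat]-\pi$. On the representation attached to a crystal, $g\in G$ acts through $(g\varpi/\varpi)^\nabla$, for a connection $\nabla$. By Fontaine's theory, an open subgroup acts on any representation through $(gt/t)^\nabla$. For suitable $b\in\overline K^\times$, the operator $(\varpi/bt)^\nabla$ converges and conjugates one formula into the other.

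This observation gives the Sen weights and full faithfulness directly. Combined with restriction of scalars, it also gives essential surjectivity. It replaces §§8–12 of [GMW1] together with their Hodge–Tate input. We need no Sen theory over the Kummer tower, no prismatization and no auxiliary period ring. On the prismatic side, the recurrence is replaced by the equation $\rho(r)\rho(s)=\rho(rs)$.

Several ideas are borrowed. Lemma 2 is proved here from scratch, but its statement, its coordinates and the auxiliary ring $A[E/p^2]$ come from [GMW1]. The divisibility in its first step appears in [GMW2]. For $m=1$, the group-theoretic view of descent data in §4 and the resolution in §7 come from [BL] and [AHLB]. The comparison of $B_{\rm en}$ with Colmez's $B_{\rm Sen}$ in [AHLB] is a precursor of §5, again for $m=1$.

## 2. Quoted results and notation

We use the following foundational results. Maps of prisms are written as maps of rings.

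**(A) The Breuil–Kisin cover** ([BS1, Prop. 3.13], [BS2, Ex. 2.6], [DL, §5], [MW]). Let $\mathfrak S=W(k)[[u]]$, with ideal $(E)$ and $\varphi(u)=u^p$. If $*=\log$, give it the log structure generated by $u$. Then $\mathfrak S$ covers the final object of the topos of $\mathcal S_*$. Its $(n+1)$-fold coproduct is the prismatic envelope
$$\mathfrak S_n=\mathfrak S[[v_1,\dots,v_n]]\{v_1/E,\dots,v_n/E\}^\wedge,\qquad v_i=\begin{cases}u_i-u_0,&*=\emptyset,\\ u_i/u_0-1,&*=\log.\end{cases}$$
Here $u=u_0,u_1,\dots,u_n$ are the copies of $u$. The ring $\mathfrak S_n$ is $(p,E)$-completely flat over $\mathfrak S$.

**(B) Flat descent** ([M, Thm. 5.8], [BS2, §2]). Finite projective $\mathbb B_m$-modules satisfy descent for flat covers of prisms. The associated sheaves have no higher cohomology on any prism. In particular, a short sequence of crystals is exact as a sequence of sheaves if and only if it is exact on every prism.

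**(C) Perfectoid rings.** Perfect prisms over $\mathcal O_K$ correspond to perfectoid $\mathcal O_K$-algebras $S$ [BS1, Thm. 3.10]. Forgetting log structures identifies the two perfect sites [MW, Prop. 2.18]. The ring $P=S[1/p]$ is a perfectoid Tate ring, possibly zero, and $P^\circ$ is perfectoid ([BMS, Lemmas 3.20, 3.21], [ČS, §2.1]). Finite projective modules over the rings $\mathbb B_m(A_{\inf}(P^\circ))$ satisfy v-descent and have no higher v-cohomology [SW, §17.1, especially Cor. 17.1.9 and its proof].

**(D) Cyclotomic Sen–Fontaine theory** ([S], [F, §§3.3–3.4]). Let $m<\infty$, let $L/K$ be finite, and put $L_\infty=L(\mu_{p^\infty})$. Let $W$ be a finite free $B_m$-representation of $G_L$. Define $D^+_{\rm dif}(W)$ as the union of the finite-dimensional $G_L$-stable $L$-subspaces of $W^{G_{L_\infty}}$. It is free over $L_\infty[t]/t^m$, and its base change to $B_m$ is $W$.

It carries an $L_\infty$-linear operator $\nabla$ with $\nabla t=t(\nabla+1)$. This operator is characterized by
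$$gx=\chi(g)^\nabla x$$
for all $g$ in an open subgroup depending on $x$, where $\chi$ is the cyclotomic character. The Sen weights of $W/tW$ are the eigenvalues of $\nabla$ modulo $t$. They do not change on restriction to an open subgroup.

**Notation.** Fix $*$, and write $a=a_*$ and $\Lambda=\Lambda_*$. Note that $\Lambda$ is a $G$-stable additive group containing $\mathbb Z$. **In §§3–5 we assume $m<\infty$.**

Every prism $A$ over $\mathcal O_K$ is canonically a $W(k)$-algebra, and $K$ is étale over $W(k)[1/p]$. Hence $K\to\mathbb B_1(A)$ lifts uniquely and functorially to $\mathbb B_\infty(A)$. Put $T=u-\pi$. Since $E$ is a unit multiple of $T$ in $K[[T]]$,
$$R:=\mathbb B_m(\mathfrak S)=K[T]/T^m .$$
Let $\iota:\mathfrak S\to A_{\inf}$ be the map $u\mapsto[\pi^\flat]$. It sends $T$ to $\varpi$, which is therefore a uniformizer of $B_{\rm dR}^+$. We write $\theta:B_{\rm dR}^+\to C$ for the residue map, and $y^{[l]}=y^l/l!$.

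## 3. The Čech nerve

Let $R_n=\mathbb B_m(\mathfrak S_n)$. It is a $\mathbb Q_p$-Banach algebra with unit ball $\mathfrak S_n/E^m$.

In $\mathbb B_\infty(\mathfrak S_n)$, put $T_i=u_i-\pi$. Each $T_i$ is a nonzerodivisor generating $(E)$, so the ratios $r_i=T_i/T_0$ are well-defined units. Put $Y_i=(r_i-1)/a$ and $x_i=v_i/E$. Then
$$Y_i=\beta x_i,\qquad \beta=\frac{E}{aT}\ \ (*=\emptyset),\qquad \beta=\frac{uE}{aT}\ \ (*=\log).$$
In both cases $\beta\in1+TK[T]$. Define the Banach algebra
$$H_n=\Big\{\sum_{\nu\in\mathbb N^n}c_\nu Y^{[\nu]}:\ c_\nu\in K,\ c_\nu\to0\Big\}\subset K[[Y_1,\dots,Y_n]].$$

**Lemma 2.** *Substitution gives an isomorphism of topological rings $R\otimes_KH_n\to R_n$.*

*Proof.* Write $A=\mathfrak S_n$. By (A), both $A$ and $\overline A=A/E$ are $p$-torsion free. Moreover $\overline A$ is $p$-complete and is topologically generated over $\mathcal O_K$ by the elements $\delta^j(x_i)$.

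*Step 1: a $\delta$-stable ideal.* Let
$$J=\{y\in A:\ \varphi^j(y)\in EA\text{ for all }j\ge1\}.$$
This ideal is $\delta$-stable, because $p\varphi^j(\delta y)=\varphi^{j+1}(y)-\varphi^j(y)^p$.

It contains each $x_i$. Indeed, $\varphi^j(E)\varphi^j(x_i)=\varphi^j(v_i)$ lies in $v_iA\subset EA$. The polynomial $\varphi^j(E)$ is Eisenstein of degree greater than $\deg E$, so it does not vanish at $\pi$. It is therefore a nonzerodivisor on $\overline A$.

Put $\gamma(y)=y^p/p$. Then
$$\gamma(y)\in-\delta(y)+(E/p)A\qquad(y\in J).\tag{1}$$
If $l=\sum l_jp^j$ is the expansion in base $p$, Legendre's formula gives
$$y^{[l]}\in\mathbb Z_{(p)}^\times\cdot\prod_j\gamma^j(y)^{l_j}.\tag{2}$$

*Step 2: the map exists.* Let $J'$ be the ideal of $A'=A[E/p^2]$ generated by $J$ and $E/p$. The operation $\gamma$ sends these generators into $J'$, by (1) and the identity $\gamma(E/p)=(E/p)^{p-1}E/p^2$. We also have
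$$\gamma(by)=b^p\gamma(y),\qquad \gamma(y+y')-\gamma(y)-\gamma(y')\in yy'\,\mathbb Z[y,y'].$$
Hence $\gamma(J')\subset J'$, and (2) gives $x_i^{[l]}\in A'$ for all $l$.

The image of $A'$ in $R_n$ lies in $p^{-2m}(A/E^m)$. The powers of $\beta$ are bounded, since $\beta-1$ is nilpotent in $R$. So the elements $Y^{[\nu]}$ form a bounded set, and substitution is a continuous homomorphism.

Filtering by powers of $T$, it suffices to prove bijectivity for $m=1$. The inverse is then continuous by the open mapping theorem. From now on $m=1$, so $Y_i=x_i$.

*Step 3: surjectivity.* By (1), $\delta^j(x_i)=\pm\gamma^j(x_i)$ in $\overline A[1/p]$. By (2), the elements $x_i^{[l]}$ lie in $\overline A$ and generate it topologically. So the $p$-completed divided power algebra over $\mathcal O_K$ surjects onto $\overline A$. Now invert $p$.

*Step 4: injectivity.* Write $g[\pi^\flat]=[\pi^\flat]\exp(\kappa(g)t)$. The Kummer cocycle $\kappa:G\to\mathbb Z_p$ is surjective, since all the polynomials $X^{p^j}-\pi$ are irreducible.

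For $g_1,\dots,g_n\in G$, the maps $\iota,g_1\iota,\dots,g_n\iota$ define a map $A\to A_{\inf}$, which sends $r_i$ to $g_i\varpi/\varpi$. The induced map $\overline A\to\mathcal O_C$ sends $Y_i$ to $\kappa(g_i)y$, where
$$y=\pi\,\theta(t/\varpi)/a\ne0 .$$
In particular $y^{[l]}\in\mathcal O_C$ for all $l$. If $f\in H_n$ is in the kernel, then $f(yZ_1,\dots,yZ_n)$ is a restricted power series that vanishes on $\mathbb Z_p^n$. Hence $f=0$. ∎

## 4. Crystals are small connections

Let $L/K$ be finite. A *connection over $L$* is a finite free $L[T]/T^m$-module $M$ with an $L$-linear operator $\nabla$ satisfying $\nabla T=T(\nabla+1)$. This is the Leibniz rule for $T\,d/dT$. The *weights* of $M$ are the eigenvalues of $\nabla$ on $M/TM$. We call $M$ *small* if its weights lie in $\Lambda$.

We regard $T$ and $\nabla$ as endomorphisms of the finite-dimensional $L$-vector space $M$. With $r=1+aY$, consider the formal series
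$$r^\nabla=\exp(\nabla\log r)=\sum_{l\ge0}\binom\nabla l(r-1)^l=\sum_{l\ge0}P_l(\nabla)Y^{[l]},\qquad P_l(\nabla)=\prod_{i=0}^{l-1}(a\nabla-ai).$$
It satisfies
$$(rs)^\nabla=r^\nabla s^\nabla,\qquad r^\nabla T=rT\,r^\nabla.\tag{3}$$

**Lemma 3.** *A connection $M$ over $K$ is small if and only if $P_l(\nabla)\to0$.*

*Proof.* The eigenvalues of $\nabla$ on $T^jM/T^{j+1}M$ are the weights shifted by $j$. So $M$ is small exactly when all eigenvalues of $\nabla$ on $M$ lie in $\Lambda$. An eigenvalue $\lambda\notin\Lambda$ has $|P_l(\lambda)|\ge1$ for all $l$, which proves one direction.

Suppose $M$ is small. The eigenvalues of $a\nabla$ are integral, so $a\nabla$ preserves an $\mathcal O_K$-lattice. On this lattice modulo $\pi$, any product of $p$ consecutive factors $a\nabla-ai$ equals $P_p(\nabla)$. That operator is nilpotent modulo $\pi$, since its eigenvalues lie in $\mathfrak m$. Thus any product of $p\dim_KM$ consecutive factors is divisible by $\pi$. ∎

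**Proposition 4.** *Evaluation at $\mathfrak S$ is an equivalence from $\mathrm{Vect}(\mathcal S_*,\mathbb B_m)$ to the category of small connections over $K$. The value at $A_{\inf}$ of the crystal attached to $M$ is $V(M)=M\otimes_{R,\,T\mapsto\varpi}B_m$, with the semilinear action determined by*
$$g(x)=(g\varpi/\varpi)^\nabla x\qquad(x\in M,\ g\in G).\tag{4}$$

*Proof.* By (A) and (B), a crystal is a finite free $R$-module $M$ with an isomorphism
$$\varepsilon:M\otimes_{R,\,T\mapsto T_1}R_1\longrightarrow M\otimes_{R,\,T\mapsto T_0}R_1$$
that is the identity on the diagonal and satisfies $\varepsilon_{01}\varepsilon_{12}=\varepsilon_{02}$. As usual, these two conditions already force a linear map $\varepsilon$ to be invertible.

By Lemma 2, the target is $M\otimes_KH_1$. Also $T_1=rT_0$, where $r=r_1$. So a linear map $\varepsilon$ is the same as a series
$$\rho(r)=\sum_l\rho_lY^{[l]},\qquad \rho_l\in\mathrm{End}_K(M),\quad\rho_l\to0,$$
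such that $\rho(r)T=rT\rho(r)$.

The three maps $R_1\to R_2$ send $r$ to $r_1$, $r_2/r_1$ and $r_2$. They are continuous, and so are the coefficient functionals on $H_2\subset K[[Y_1,Y_2]]$. The two conditions on $\varepsilon$ are therefore equivalent to the formal identities
$$\rho(1)=1,\qquad\rho(r)\rho(s)=\rho(rs).$$

Put $\nabla=\rho'(1)$. Differentiating at $s=1$ gives $r\rho'(r)=\rho(r)\nabla$. The only formal solution with $\rho(1)=1$ is $\rho(r)=r^\nabla$. Differentiating $\rho(r)T=rT\rho(r)$ at $r=1$ gives $\nabla T=T(\nabla+1)$. By Lemma 3, this connection is small.

Conversely, for a small connection, $r^\nabla$ satisfies all the conditions, by (3) and Lemma 3. An $R$-linear map commutes with $r^\nabla$ if and only if it commutes with $\nabla$. This proves the equivalence.

Formula (4) is the pullback of $\varepsilon$ along $(\iota,g\iota):\mathfrak S_1\to A_{\inf}$. ∎

## 5. Changing the uniformizer

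Let $L\subset\overline K$ be finite over $K$, and let $N$ be any connection over $L$. For a uniformizer $s$ of $B_{\rm dR}^+$, put
$$N_s=N\otimes_{L[T],\,T\mapsto s}B_m=(N\otimes_LB_m)/(T-s).$$
It contains $N\otimes_L\overline K$, because $T\mapsto s$ embeds $\overline K[T]/T^m$ in $B_m$.

The norms of the operators $\binom\nabla l$ grow at most exponentially. Choose an integer $c\ge1$ with $p^{cl}\binom\nabla l\to0$, and put
$$U=\{z\in B_{\rm dR}^+:\ \theta(z)\in1+p^c\mathcal O_C\}.$$
This is a $G$-stable multiplicative group.

For $z\in U$, the image of $(z-1)/p^c$ in $B_m$ is the sum of an element of $A_{\inf}$ and a nilpotent element. So it is power-bounded. On the other hand, $(1+p^cw)^\nabla$ is a restricted power series in $w$. Hence $z^\nabla$ converges in $\mathrm{End}_L(N)\otimes_LB_m$, and the identities (3) hold for elements of $U$.

In particular $z^\nabla(T-zs)=z(T-s)z^\nabla$. So we obtain $B_m$-linear isomorphisms
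$$z^\nabla:N_{zs}\xrightarrow{\ \sim\ }N_s\qquad(z\in U).$$

The elements $g\in G_L$ with $gs/s\in U$ form an open subgroup $G(s)$, because $g\mapsto\theta(gs/s)$ is a continuous cocycle. For $g\in G(s)$, define
$$g_s:\ N_s\xrightarrow{\ 1\otimes g\ }N_{gs}\xrightarrow{\ (gs/s)^\nabla\ }N_s .$$

**Lemma 5.** *The maps $g_s$ define a semilinear action of $G(s)$ on $N_s$. For $z\in U$ we have $G(zs)=G(s)$, and $z^\nabla:N_{zs}\to N_s$ is equivariant.*

*Proof.* The two subgroups agree because $gz/z\in U$. We have $(1\otimes g)z^\nabla=(gz)^\nabla(1\otimes g)$. Together with (3), this gives $g_sh_s=(gh)_s$ and
$$g_s\,z^\nabla=\big(g(zs)/s\big)^\nabla(1\otimes g)=z^\nabla g_{zs}.\qquad∎$$

Since $\overline K$ is dense in $C$, there is $b\in\overline K^\times$ with $\varpi/bt\in U$. Lemma 5 gives an isomorphism
$$(\varpi/bt)^\nabla:\ N_\varpi\xrightarrow{\ \sim\ }N_{bt}\tag{5}$$
that is equivariant for an open subgroup. On the left, the action is given by formula (4). On the right, an element $g$ fixing $b$ acts on $N$ by $\chi(g)^\nabla$, as in (D).

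**Proposition 6.** *Let $M$ be a small connection over $K$. The Sen weights of $V(M)/tV(M)$ are the weights of $M$, and $V(M)^G=M^{\nabla=0}$.*

*Proof.* Apply (5) to $M$. Choose a finite extension $L/K$ that contains $b$ and is large enough for $V(M)\cong M_{bt}$ to be $G_L$-equivariant.

The submodule $M\otimes_KL_\infty\subset M_{bt}$ is fixed by $G_{L_\infty}$. It is the union of the finite-dimensional $G_L$-stable subspaces $M\otimes_KL(\mu_{p^j})$. So it lies in $D_{\rm dif}^+(M_{bt})$. Both modules are free of the same rank over $L_\infty[t]/t^m$, so they are equal. Fontaine's operator on this module is $\nabla\otimes1$. This proves the claim about weights.

A $G_L$-invariant vector of $M_{bt}$ lies in $D^+_{\rm dif}(M_{bt})$ and is killed by $\nabla$. So it lies in $M^{\nabla=0}\otimes_KL_\infty$. The map (5) is $B_m$-linear and fixes $M^{\nabla=0}$. Therefore
$$V(M)^G\subset M^{\nabla=0}\otimes_KL_\infty\subset V(M).$$
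By (4), $G$ acts on the middle space through $L_\infty$ alone. Its invariants are $M^{\nabla=0}$. ∎

**Proposition 7.** *Every $W\in\mathrm{Rep}^*(B_m)$ is a direct summand of $V(M')$ for some small connection $M'$ over $K$.*

*Proof.* We first construct a splitting for an open subgroup, and then average it.

Choose a basis of $D_{\rm dif}^+(W)$. For a large enough finite $L/K$ inside $K(\mu_{p^\infty})$, the $L[t]/t^m$-span $N$ of this basis is $\nabla$-stable. An open subgroup acts on $N$ by $\chi(g)^\nabla$.

The choices of $U$ and $b$ above depend only on the operator $\nabla$. Make these choices, and extend scalars so that $b\in L$. Letting $T$ act as $bt$ makes $N$ a connection over $L$, with $N_{bt}=W$. By (5), $W\cong N_\varpi$ equivariantly for an open subgroup.

Let $M$ be $N$ regarded as a connection over $K$. Its weights are the $K$-conjugates of the Sen weights of $W/tW$. Since $\Lambda$ is $G$-stable, $M$ is small.

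Consider the idempotent of $L\otimes_KL$ corresponding to the multiplication map. It acts on $M\otimes_KB_m$ with image $N\otimes_LB_m$. It commutes with $T$, with $\nabla$, and with $1\otimes g$ for $g\in G_L$. So $N_\varpi$ is a direct summand of $M_\varpi=V(M)$, equivariantly for an open subgroup. We thus have a finite Galois extension $F/K$ and $G_F$-equivariant $B_m$-linear maps
$$i:W\to V(M),\qquad q:V(M)\to W,\qquad qi=1.$$

The group $\mathrm{Gal}(F/K)$ acts by conjugation on $G_F$-equivariant maps, and this action is $F$-semilinear. Let $(e_j)$ and $(f_j)$ be bases of $F/K$ that are dual for the trace form. Then $\sum_j\sigma(e_j)\sigma'(f_j)=\delta_{\sigma,\sigma'}$. The maps
$$q_j=\sum_\sigma\sigma(e_jq),\qquad i_j=\sum_\sigma\sigma(f_ji)$$
are $G$-equivariant, and
$$\sum_jq_ji_j=\sum_\sigma\sigma(qi)=[F:K].$$
Hence $W$ is a direct summand of $V(M^{\oplus[F:K]})$. ∎

## 6. Proof of Theorem 1

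**The full sites.** Let $m<\infty$. By Propositions 4 and 6, evaluation at $A_{\inf}$ takes values in $\mathrm{Rep}^*(B_m)$. For every crystal $\mathbb M$ with connection $M$, they also give
$$\mathrm{Hom}(\mathbb B_m,\mathbb M)=M^{\nabla=0}=\mathbb M(A_{\inf})^G.$$
Evaluation commutes with tensor products and duals. Applying this equality to $\mathbb M_1^\vee\otimes\mathbb M_2$ proves full faithfulness.

Idempotents split in the category of crystals. By full faithfulness, the essential image is therefore closed under direct summands. By Proposition 7, it is all of $\mathrm{Rep}^*(B_m)$.

For $m=\infty$, the categories of crystals, connections and representations are the inverse limits of their truncated versions. The weight condition depends only on the level $m=1$. So the equivalence, and also Proposition 4, pass to the limit.

Evaluation is exact by (B). Conversely, suppose that a short sequence of crystals is exact at $A_{\inf}$. It is exact at $\mathfrak S$, because $R\to B_m$ is faithfully flat. It then splits as a sequence of $R$-modules, so it is exact on every prism receiving a map from $\mathfrak S$. By (A), it is exact.

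**The perfect sites.** By (C), the two perfect sites agree. Let $S$ be a perfectoid $\mathcal O_K$-algebra, and put $P=S[1/p]$. The natural map $S\to P^\circ$ induces an isomorphism on $\mathbb B_m(A_{\inf}(-))$, as one checks on graded pieces. So a crystal is the same as a compatible family of finite projective modules indexed by the perfectoid Tate $K$-algebras $P$.

Apply v-descent along the $G$-torsor $\mathrm{Spd}\,C\to\mathrm{Spd}\,K$. Its Čech nerve is given by the rings $\mathcal C(G^n,C)$ of continuous functions. On these, $\mathbb B_m$ takes the values $\mathcal C(G^n,B_m)$, again by checking graded pieces. Descent data are therefore exactly continuous semilinear representations.

Evaluation is exact as before. Conversely, a sequence that is exact at $A_{\inf}$ splits there as a sequence of modules. So it is exact v-locally, and hence exact on every $P$ by (C).

**The diagram.** The top arrows come from forgetting log structures and from restricting to perfect prisms. They do not change the value at $A_{\inf}$ or its $G$-action, so the diagram commutes. The bottom arrows are full inclusions, since $\Lambda_\emptyset\subset\Lambda_{\log}$. Hence the top arrows are fully faithful. ∎

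## 7. Cohomology

This section is not needed for Theorem 1. It uses one more classical fact: $H^i(G,W)=0$ for $i\ge2$ and $W\in\mathrm{Rep}(C)$ ([T], [S]).

**Theorem 8** ([GMW1]). *Let $1\le m\le\infty$. Let $\mathbb M\in\mathrm{Vect}(\mathcal S_*,\mathbb B_m)$ have connection $M$ and representation $W$. There are natural $K$-linear quasi-isomorphisms*
$$[M\xrightarrow{\nabla}M]\simeq R\Gamma(\mathcal S_*,\mathbb M)\simeq R\Gamma(G,W).$$

*Proof.* By (A) and (B), the complex $\mathbb M(\mathfrak S_\bullet)$ computes $R\Gamma(\mathcal S_*,\mathbb M)$. For $m=\infty$, all the complexes below are inverse limits with surjective transition maps. So we may assume $m<\infty$.

On $R_{n+1}$, put $\partial=a^{-1}r_{n+1}\,\partial/\partial Y_{n+1}$. Differentiation shifts divided powers, and $r_{n+1}$ is a unit. So Lemma 2 shows that $\partial$ is surjective with kernel $R_n$.

The continuous $R_n$-linear derivation $\partial$ fixes $T_{n+1}/T_i$ for every $i\le n$. Each of these ratios generates a dense $R_n$-subalgebra. Hence $\partial$ commutes with the cosimplicial operators in the indices $0,\dots,n$. Tensoring with $\mathbb M(\mathfrak S_n)$ gives an exact sequence of complexes
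$$0\to\mathbb M(\mathfrak S_\bullet)\to\mathbb M(\mathfrak S_{\bullet+1})\xrightarrow{\ \partial\ }\mathbb M(\mathfrak S_{\bullet+1})\to0 .$$

The shifted complex has an extra degeneracy. It is therefore a resolution of $M$, with augmentation $x\mapsto r^\nabla x$. Since $\partial(r^\nabla x)=r^\nabla\nabla x$, we obtain the first quasi-isomorphism.

Evaluation on the Čech nerve from §6 gives a natural map from $\mathbb M(\mathfrak S_\bullet)$ to the continuous cochain complex $\mathcal C(G^\bullet,W)$. Filtering by powers of the prism ideal, it suffices to prove that this map is a quasi-isomorphism for $m=1$.

It is bijective on $H^0$ by Proposition 6. On both sides, $H^1$ classifies extensions of the unit object by the given object. Since $\mathrm{Rep}^*(C)$ is closed under extensions, Theorem 1 gives bijectivity on $H^1$. Both sides vanish in higher degrees. ∎
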